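# Tournament Fixing by In-Degree: A Near-Optimal Kernel, Faster Algorithms, and a Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tournament Fixing asks whether a knockout tournament on $n$ players can be seeded so that a favorite wins. If $k$ players beat the favorite, the best known running time is $2^{O(k2^k)}n^{O(1)}$. We give a kernel with $O(k2^k)$ players, and show that fewer than $2^{k-1}$ is impossible unless P = NP. We obtain an elementary algorithm with running time $2^{O(2^k)}+n^{O(1)}$, and time $2^{o(2^k)}+n^{O(1)}$ using a recent Set Cover algorithm. A converse reduction shows that, conditionally, the double exponential is necessary. The upper bounds hold for a parameter that is at most $k$ and can be zero when $k$ is close to $n$. We also improve the dependence on the feedback arc set number $p$ from $2^{O(p\log p)}$ to $2^{O(p)}$.

## 1. Introduction

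An instance of the Tournament Fixing Problem (TFP) is a tournament $D$ on $n$ players, where $n$ is a power of two, together with a favorite $v^*$. An arc $u\to w$ means that $u$ beats $w$. The question is whether some seeding of a balanced knockout tournament makes $v^*$ the winner.

Let $A$ be the set of players that $v^*$ beats and $B$ the set of players that beat $v^*$. Put $\ell=|A|$ and $k=|B|$. Logarithms are to base two.

### Previous results

TFP is NP-complete (Aziz et al. [1]). It can be solved in time $2^nn^{O(1)}$ (Kim and Vassilevska Williams [5]), even in polynomial space (Gupta et al. [4]).

Liu, Peng, Wang and Xiao [7, 12] proved that TFP is fixed-parameter tractable in the in-degree $k$. They use color coding to find a witness with $k2^k$ players in randomized time $(2e)^{k2^k-k}n^{O(1)}$, and they derandomize this with a small loss. For the out-degree they obtain $2^{2^\ell}n^{O(1)}$.

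For the feedback arc set number $p$, Ramanujan and Szeider [9] proved fixed-parameter tractability, and Gupta et al. [3] obtained $2^{O(p\log p)}n^{O(1)}$. Zehavi [13] obtained the same dependence on the feedback vertex set number.

Liu et al. deduce the bound $2^{O(s\log s)}n^{O(1)}$ for a subset parameter $s$. This is the number of arc deletions needed to destroy all cycles meeting $A$, plus the corresponding number for $B$. They ask for better dependence on the in-degree and on their tractable subset parameters.

### New results

We first define a parameter that discounts the players of $B$ who are easy to eliminate.

**Definition.** Put $c_j=2^{j+1}-2$. A pair of integers $(j,d)$ with $j\ge0$ and $1\le d\le\log n$ is *admissible* if

- $|A|\ge n/2^d+d-1+c_j$, and
- all but at most $j$ players of $B$ are beaten by at least $d+c_j$ players of $A$.

The *defect* $\kappa$ is the least $j$ such that either $j=k$ or some pair $(j,d)$ is admissible.

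The defect is computable in polynomial time, and $\kappa\le k$. Both classical winning conditions of Vassilevska Williams [11] give $\kappa=0$. For a king who beats half the players, take $d=1$. For a superking (every player of $B$ loses to at least $\log n$ players of $A$), take $d=\log n$. A superking can have in-degree $n-\log n-1$.

**Theorem 1 (kernel).** In polynomial time, any instance can be transformed into an equivalent instance with in-degree at most $\kappa$ and fewer than $(6\kappa+4)2^\kappa$ players.

**Theorem 2 (algorithms).** Let $h=\min\{\kappa,\ell,\log n\}$, so that $h\le k$. TFP can be solved

- (a) deterministically in time $O(9^{2^h})+n^{O(1)}$ and polynomial space;
- (b) in time $2^{O(2^h\log^2h/\sqrt h)}+n^{O(1)}$.

**Theorem 3 (lower bound).** In polynomial time, any instance with $n$ players can be transformed into an equivalent instance with $4n$ players and in-degree $\log n+1$. Consequently:

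- (a) Unless P = NP, no polynomial-time algorithm reduces every instance with $k\ge2$ to an equivalent instance with fewer than $2^{k-1}$ players.
- (b) For each fixed $\gamma\in[0,1]$, TFP is solvable in time $2^{2^{(\gamma+o(1))k}}n^{O(1)}$ if and only if it is solvable in time $2^{n^{\gamma+o(1)}}$.
- (c) For $0<\varepsilon<1$, time $2^{2^{(1-\varepsilon)k}}n^{O(1)}$ for TFP would give time $2^{O(m^{1-\varepsilon})}$ for 3-SAT with $m$ clauses. Time $2^{k^{O(1)}}n^{O(1)}$ would put NP in quasipolynomial time.

**Theorem 4 (few upsets).** Let $\tau$ be the minimum size of a set containing at least two vertices of every directed triangle of $D$. TFP can be solved deterministically in time $2^{O(\tau)}n^{O(1)}$. Moreover, $\tau\le2p\le2s$.

The table compares running times, omitting polynomial factors.

| Parameter | Previous bound | This paper |
|---|---|---|
| in-degree $k$ | $2^{O(k2^k)}$ [7, 12] | $2^{O(2^k\log^2k/\sqrt k)}$ |
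| out-degree $\ell$ | $2^{2^\ell}$ [7, 12] | $2^{O(2^\ell\log^2\ell/\sqrt\ell)}$ |
| players $n$ | $2^n$ [4, 5] | $2^{O(n(\log\log n)^2/\sqrt{\log n})}$ |
| feedback arc set number $p$ | $2^{O(p\log p)}$ [3] | $2^{O(p)}$ |
| subset parameter $s$ | $2^{O(s\log s)}$ [7] | $2^{O(s)}$ |

Theorem 2(b), which gives the first three rows, uses the following recent result. That result builds on the 2026 algorithms refuting the Exponential Time Hypothesis.

**Theorem A (Koana, Kumabe and Nederlof [6]).** Given a family of sets of size at most $q$ on an $m$-element universe, the minimum size of a set cover can be computed in time $2^{O(qm\log\log m/\sqrt{\log m})}$.

We apply Theorem A with $q=5$, through a deterministic reduction. None of our other results depends on it, and none assumes the Exponential Time Hypothesis.

## 2. Plans

Let $T=D-v^*$. We use a relaxation of binomial arborescences [11] in which designated players may skip rounds.

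For $S\subseteq V(T)$, an *$S$-plan* is a rooted forest $F\subseteq T$, with arcs directed from parent to child, together with *ranks* $\rho:V(F)\to\mathbb Z_{\ge0}$, such that:

- **(P1)** The children of each $u$ have distinct ranks, all smaller than $\rho(u)$.
- **(P2)** Each $u\in V(F)\setminus S$ has a child of every rank $0,\dots,\rho(u)-1$.
- **(P3)** Every player of $B$ belongs to $F$ and has a parent.

A *gap* is a pair $(u,i)$ with $0\le i<\rho(u)$ such that $u$ has no child of rank $i$. A tree without gaps whose root has rank $r$ is called a *bracket*. It records a knockout tournament on $2^r$ players, in which a child of rank $i$ loses to its parent in round $i+1$. Any $2^r$ players can be arranged in a bracket, by playing an arbitrary seeding.

A *cover* is an $\emptyset$-plan. Equivalently, it is a family of disjoint brackets in $T$ that together contain $B$ and whose winners lie in $A$.

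The *weight* $\operatorname{wt}(F)$ of a plan is the sum of $2^{\rho(u)}$ over its roots $u$. Summing $2^{\rho(u)}=1+\sum_{i<\rho(u)}2^i$ over all vertices gives

$$\operatorname{wt}(F)=|V(F)|+\sum_{\text{gaps }(u,i)}2^i. \tag{1}$$

This identity uses only (P1). Applying it to the vertices of rank at least $i$, with their ranks lowered by $i$, gives

$$|\{u\in V(F):\rho(u)\ge i\}|\le \operatorname{wt}(F)/2^i. \tag{2}$$

**Lemma 5.** The favorite can win if and only if a cover exists.

*Proof.* Deleting $v^*$ from a winning bracket leaves a cover.

Conversely, take a cover and add every missing player, including $v^*$, as a bracket of rank zero. While two brackets have equal size, merge them by letting their winners play. All winners lie in $A\cup\{v^*\}$, so $v^*$ never loses. At the end, the sizes are distinct powers of two that sum to the power of two $n$. Hence only one bracket remains. ∎

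Plans are defined for any tournament $T$ with a vertex partition $(A,B)$. Lemmas 6, 7 and 9 hold in this generality, with no condition on the number of players.

Call an $S$-plan *reduced* if

- **(R1)** its weight is at most $2^k$;
- **(R2)** every child of a player of $S$ lies in $B$;
- **(R3)** it has no isolated vertex.

The next proof adapts the "nice seeding" exchange of [7]. Applying the exchange to each tree separately saves a factor of $k$ in the witness size.

**Lemma 6.** Every $S$-plan has a subforest that, with suitable ranks, is a reduced $S$-plan.

*Proof.* Among the $S$-plans on subforests of the given one, minimize the number of vertices plus the number of arcs plus the sum of the ranks. An arc from $S$ to $A$ could be deleted. So could an isolated vertex, which lies in $A$ by (P3). Thus (R2) and (R3) hold.

Consider a tree of the plan whose root has rank $r$. By (R3), $r\ge1$. Suppose that for some $i<r$ the tree has no player of $B$ of rank $i$. In this tree, delete all arcs entering vertices of rank $i$, and then lower every rank greater than $i$ by one.

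A vertex of old rank greater than $i$ loses its child of rank $i$, if it has one, and its higher children move down by one. The other vertices keep their ranks and their children. So (P1) and (P2) are preserved. Only players of $A$ lose their parents, so (P3) is preserved. This contradicts minimality.

Hence a tree with root rank $r$ contains at least $r$ players of $B$. If the root ranks are $r_1,\dots,r_t\ge1$, then $\sum_j2^{r_j}\le2^{\sum_jr_j}\le2^k$. ∎

**Lemma 7.** Suppose that every player of $S$ has at least $2^k-1$ out-neighbors in $T$. Then an $S$-plan exists if and only if a cover exists.

*Proof.* A cover is an $S$-plan. Conversely, by Lemma 6 take an $S$-plan $F$ of weight at most $2^k$.

Let $(u,i)$ be a gap. Then $u\in S$, and by (1) the forest has at most $2^k-2^i-1$ vertices other than $u$. So $u$ has at least $2^i$ out-neighbors outside $F$. Arrange $2^i$ of them in a bracket and make its winner a child of $u$. This removes one gap and preserves the weight. Repeat until no gap remains. ∎

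## 3. A kernel for the in-degree

A tournament has few players of small out-degree. By Lemma 7, every other player can be given any rank without specifying whom it beats. We use a maximum matching to decide which of these other players to keep. The following is a standard consequence of the Mendelsohn–Dulmage theorem [8].

**Lemma 8.** Let $M$ be a maximum matching in a bipartite graph with sides $L$ and $Q$, and let $Q_M$ be the set of vertices of $Q$ that it covers. Every subset of $L$ that can be matched into $Q$ can be matched into $Q_M$.

*Proof.* Choose a matching $M'$ covering the subset, with $|M\cap M'|$ maximum. Suppose that it covers some $z\in Q\setminus Q_M$. The alternating path of $M\triangle M'$ starting at $z$ cannot augment $M$, so it ends in $Q$ with an edge of $M$. Switching $M'$ along this path keeps the same vertices of $L$ covered and increases $|M\cap M'|$, a contradiction. ∎

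**Lemma 9.** If $|V(T)|\ge(3k+2)2^k$, one can find in polynomial time a player $z_0\in A$ such that $T$ has a cover if and only if $T-z_0$ has one.

*Proof.* Put $N=2^k$ and define

$$S=\{u\in V(T): u\text{ has at least }N\text{ out-neighbors in }T\},\quad W=V(T)\setminus S,\quad H=S\cap A. \tag{3}$$

Counting the arcs inside $W$ gives $\binom{|W|}2\le|W|(N-1)$, so $|W|\le2N-1$.

For each $b\in B$, mark $N$ players of $H$ that beat $b$, or all such players if there are fewer than $N$. Let $H_1$ be the set of marked players.

Form a bipartite graph between the *slots* $W\times\{0,\dots,k-1\}$ and the set $H\setminus H_1$, joining $(w,i)$ to $z$ when $w\to z$. Let $H_2$ be the set of players covered by a fixed maximum matching. The set $K=W\cup B\cup H_1\cup H_2$ satisfies

$$|K|\le(k+1)(2N-1)+k+kN=(3k+2)N-1.$$

Choose $z_0\in V(T)\setminus K$. A cover of $T-z_0$ is a cover of $T$. For the converse, suppose that $T$ has a cover. We construct an $S$-plan inside $K$.

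Choose an $S$-plan $F$ with as few arcs from $H\setminus H_1$ to $B$ as possible. By Lemma 6 we may take it to be reduced. Suppose that it has such an arc $z\to b$. Since $z$ is unmarked, $N$ players were marked for $b$. The forest has at most $N$ vertices and contains $b$, so one of these players, say $z'$, lies outside $F$.

Delete the arc $z\to b$, and add $z'$ as a root of rank $\rho(b)+1$ with only child $b$. Since $z,z'\in S$, this is an $S$-plan with fewer such arcs, a contradiction.

By (R2), the players of $F$ in $H\setminus H_1$ therefore have no children. By (R3) and (R2), each has a parent in $W$, and by (R1) each has rank less than $k$. Assigning such a player $z$ to the slot $(\operatorname{parent}(z),\rho(z))$ gives a matching in our bipartite graph.

By Lemma 8, the same slots can be matched into $H_2$. Remove all these leaves. Then, for each of these slots $(w,i)$, attach its new partner to $w$ as a leaf of rank $i$. The new leaves lie in $S$, so the result is an $S$-plan inside $K$.

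Every player of $S\setminus\{z_0\}$ has at least $N-1$ out-neighbors in $T-z_0$. Lemma 7, applied to $T-z_0$, now gives a cover. ∎

**Proposition 10.** In polynomial time, any instance can be reduced to an equivalent instance with fewer than $(6k+4)2^k$ players, by deleting players of $A$.

*Proof.* Let $n_0$ be the least power of two that is at least $(3k+2)2^k$. While $D$ has more than $n_0$ players, delete the player supplied by Lemma 9. Each deletion preserves whether a cover exists. The initial and final numbers of players are both powers of two, so Lemma 5 applies to both. ∎

## 4. From the in-degree to the defect

**Lemma 11.** Let $(j,d)$ be admissible. Let $B_0$ be the set of players of $B$ beaten by fewer than $d+c_j$ players of $A$. Obtain $D'$ by reversing the arcs from $B\setminus B_0$ to $v^*$. Then $v^*$ can win in $D$ if and only if it can win in $D'$.

*Proof.* A winning bracket in $D$ uses no arc entering $v^*$, so it is also a winning bracket in $D'$. Now suppose that $v^*$ can win in $D'$.

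**Step 1.** We find a family $F$ of disjoint brackets in $T$ whose winners lie in $A$, which contains $B_0$, and which contains at most $c_j$ players of $A$.

If $B_0=\emptyset$, take the empty family. Otherwise apply Lemmas 5 and 6 to $D'$, whose in-degree is $|B_0|\le j$. They give disjoint brackets with at most $2^j$ players in total, which contain $B_0$ and have no winner in $B_0$. If all winners lie in $A$ we are done, since $2^j-1\le c_j$.

If some winner lies in $B$, these brackets contain at most $2^j-2$ players of $A$. For each winner $b\in B$, of rank $r$ say, choose $2^r$ unused players of $A$ that beat $b$. Arrange them in a bracket and let its winner eliminate $b$.

In total this requires at most $2^j$ further players, hence at most $c_j$ players of $A$ altogether. Each such $b$ is beaten by more than $c_j$ players of $A$, so all the choices can be made.

**Step 2.** We build a winning bracket in $D$ round by round, extending the maximal matching strategy of [11]. In each round, play the matches that $F$ prescribes for that round. Call the other surviving players *free*. Their number is even, and $v^*$ is among them. A free player stays free while it survives. Any player who becomes free later is the winner of a bracket of $F$, and so lies in $A$.

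At the start of a round, let $m$ be the number of survivors, and let $A'$ and $B'$ be the sets of free players in $A$ and $B$. We maintain the following invariant.

> Either $B'=\emptyset$, or there is an integer $e\ge1$ such that $|A'|\ge m/2^e+e-1$ and every player of $B'$ is beaten by at least $e$ players of $A'$.

By Step 1 and admissibility, it holds initially with $e=d$. Newly freed players cannot violate it.

If $B'=\emptyset$, pair the free players arbitrarily. Otherwise take a maximal matching $M$ of arcs from $A'$ to $B'$.

*Case 1: $M$ covers $A'$.* Then $|A'|\le|B'|$, so $|A'|<m/2$ and therefore $e\ge2$. Remove one arc from $M$ and let its endpoint in $A'$ play $v^*$. Play the rest of $M$, and pair the remaining free players arbitrarily. Exactly one player of $A'$ is eliminated. Since

$$|A'|-1\ge \frac{m/2}{2^{e-1}}+(e-1)-1,$$

the invariant holds for the next round with $e-1$.

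*Case 2: $M$ does not cover $A'$.* Play $M$, and let $v^*$ play an uncovered player of $A'$. Pair the other uncovered players of $A'$ among themselves as far as possible. Pair the remaining free players arbitrarily.

If no player of $B'$ survives, the invariant holds. Otherwise, every surviving $b\in B'$ is uncovered. By maximality, all its in-neighbors in $A'$ are covered, and so they survive. In particular $|M|\ge e$. The number of survivors from $A'$ is at least

$$|M|+\left\lfloor\frac{|A'|-|M|-1}2\right\rfloor=\left\lfloor\frac{|A'|+|M|-1}2\right\rfloor\ge\left\lfloor\frac m{2^{e+1}}\right\rfloor+e-1,$$

and it is also at least $e$. Since $m/2^{e+1}$ is either an integer or less than one, this number is at least $(m/2)/2^e+e-1$. So the invariant holds with the same $e$.

In every case $v^*$ wins its match, so it wins the tournament. ∎

**Proof of Theorem 1.** If $\kappa<k$, find an admissible pair $(\kappa,d)$ and apply Lemma 11. In either case we now have an equivalent instance of in-degree at most $\kappa$. Apply Proposition 10. ∎

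In particular, every instance with $\kappa=0$ is a yes-instance. Thus Theorem 1 contains both the in-degree tractability theorem of [7] and the two winning conditions of [11].

## 5. The algorithms

We now prove Theorem 2.

### Preparation

If $\ell<\log n$, reject, since the favorite must win $\log n$ matches. Otherwise $h=\min\{\kappa,\log n\}$. If $h=\kappa$, apply Theorem 1. From now on $h$ stays fixed, and all other notation refers to the resulting instance. If $h<2$, this instance has constant size, so assume $h\ge2$.

Put $N=2^h$. There are $O(hN)$ players, and either $k\le h$ or $n=N$. Define $S,W,H$ by (3) with this value of $N$. If $n=N$, then $S=\emptyset$. In both cases $|W|<2N$ and $|S\cap B|\le h$. Lemmas 5–7 and (1) give two facts:

- If an $S$-plan exists, the answer is yes.
- A yes-instance has a reduced $S$-plan of weight at most $N$. By (R2), at most $h$ players of $H$ have children in it.

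Enumerate the $2^{O(h^2)}$ sets $P\subseteq H$ with $|P|\le h$. For each, partition $V(T)$ into

$$C=W\cup B\cup P\qquad\text{and}\qquad J=H\setminus P.$$

Then $|C|\le2N+2h\le4N$. Call an $S$-plan *simple* if it contains all of $C$ and each of its players from $J$ has a parent and no child.

For a yes-instance, take the reduced plan above and let $P$ be the set of players of $H$ that have children. Add the missing players of $C$, which lie in $A$, as isolated vertices of rank zero. By (2), this gives a simple plan with

$$|\{u\in C:\rho(u)\ge i\}|\le N/2^i\qquad\text{for all } i\ge1. \tag{4}$$

### Proof of Theorem 2(a)

Enumerate the rank functions on $C$ that satisfy (4), by choosing the nested sets $\{u:\rho(u)\ge i\}$ in turn. There are at most $2^{|C|}2^{N/2}2^{N/4}\cdots\le2^{3N+2h}$ of them.

For each, form a bipartite graph between the slots $(u,i)$, where $u\in C$ and $0\le i<\rho(u)$, and the players of $T$. Join $(u,i)$ to $w$ if $u\to w$ and either $w\in J$, or $w\in C$ and $\rho(w)=i$.

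Simple plans with these ranks on $C$ correspond to matchings that cover every slot of a player of $W$ and every player of $B$. Indeed, give each matched player of $J$ the rank of its slot. Ranks then decrease along the selected arcs, so these arcs form a forest. The two covering conditions are (P2) and (P3).

The existence of such a matching can be tested in polynomial time. The total time after preprocessing is $8^N2^{O(h^2)}=O(9^N)$, and the space is polynomial. ∎

### Proof of Theorem 2(b)

The kernel has about $hN$ players, which is too many for Theorem A to give time $2^{o(N)}$ directly. We construct Set Cover instances with only $O(N\log h)$ elements.

**Capping the ranks.** For each $P$, enumerate the sets $R\subseteq C$ with $|R|\le N/h$. There are $2^{O(N\log h/h)}$ of them. Put $g(u)=h$ for $u\in R$, and $g(u)=\lceil\log h\rceil$ for $u\in C\setminus R$.

By (4), a yes-instance has, for some $P$ and $R$, a simple plan with $\rho\le g$ on $C$. For every choice of $P$ and $R$,

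$$\sum_{u\in C}(g(u)+1)=O(N\log h).$$

**Shrinking $J$.** Join each slot $(u,i)$, where $u\in C$ and $0\le i<g(u)$, to the out-neighbors of $u$ in $J$. Let $J'$ be the set of players covered by a maximum matching. Then $|J'|=O(N\log h)$. By Lemma 8, the leaves from $J$ in a simple plan with $\rho\le g$ can be replaced by leaves from $J'$.

It remains to decide whether there is a simple plan inside $C\cup J'$ with $\rho\le g$ on $C$.

**An exact cover instance.** The universe consists of $J'$ and, for each $u\in C$, a row of new elements

$$\alpha_{u,0},\ \beta_{u,0},\ \alpha_{u,1},\ \beta_{u,1},\ \dots,\ \beta_{u,g(u)},\ \alpha_{u,g(u)+1}.$$

For $0\le i\le g(u)$, define three *tiles*:

$$\begin{aligned}
\mathrm{Win}(u,i)&=\{\alpha_{u,i},\beta_{u,i}\},\\
\mathrm{Stop}(u,i)&=\{\alpha_{u,i},\beta_{u,i},\alpha_{u,i+1}\},\\
\mathrm{Out}(u,i)&=\{\beta_{u,i},\alpha_{u,i+1}\}.
\end{aligned}$$

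A row has one more $\alpha$ than $\beta$, so a partition of the row into tiles uses exactly one Stop tile. If that tile has index $r$, the others are forced: Win for $i<r$ and Out for $i>r$. We read this partition as $\rho(u)=r$.

The family consists of the following sets, for all $u,w\in C$, all $z\in J'$, and all $i$ for which the tiles exist.

| Set | Condition | Meaning |
|---|---|---|
| $\mathrm{Win}(u,i)\cup\mathrm{Stop}(w,i)$ | $u\to w$ | $w$ is the rank-$i$ child of $u$ |
| $\mathrm{Win}(u,i)\cup\{z\}$ | $u\to z$ | $z$ is the rank-$i$ child of $u$ |
| $\mathrm{Win}(u,i)$ | $u\in S$ | $(u,i)$ is a gap |
| $\mathrm{Stop}(u,i)$ | $u\in A$ | $u$ is a root of rank $i$ |
| $\mathrm{Out}(u,i)$ | none | $i>\rho(u)$ |
| $\{z\}$ | none | $z$ is unused |

A plan of the required kind gives an exact cover, by selecting the sets that describe it.

Conversely, an exact cover partitions each row into tiles, and so defines ranks on $C$. Each slot $(u,i)$ with $i<\rho(u)$ either receives exactly one child, of rank $i$, or is a gap with $u\in S$. Each player of $C$ either has exactly one parent or is a root in $A$. Each player of $J'$ is used at most once, as a leaf. Ranks decrease along arcs, so we obtain a plan of the required kind.

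**Passing to Set Cover.** The universe has $m=O(N\log h)$ elements, and the sets have size at most five. For each integer $t$ with $m/5\le t\le m$, add $5t-m$ dummy elements, and replace every set by all its extensions by dummies to size exactly five. The new universe can be covered by $t$ sets if and only if the original instance has an exact cover with $t$ sets.

Theorem A decides each of these instances in time $2^{O(N\log^2h/\sqrt h)}$. The number of instances is $2^{O(h^2+N\log h/h)}$, which is absorbed in this bound. ∎

## 6. The lower bound

We prove Theorem 3. As in the "special instances" of [7], only one arc will lead from $A$ to $B$. There, a linear number of in-neighbors forces this arc to be used late. We show that logarithmically many suffice.

Let $(G,a)$ be an instance with $n=2^r$ players. Construct $D$ from $G$, a new favorite $v^*$, a set $B=\{b_0,\dots,b_r\}$, and a set $Z$ of $3n-r-2$ further players. Put $A=V(G)\cup Z$. Keep the arcs of $G$ and orient the other arcs as follows.

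- The favorite beats $A$ and loses to $B$.
- Every player of $Z$ beats every player of $G$. Arcs inside $Z$ are arbitrary.
- Every player of $B$ beats every player of $A$, except that $a\to b_r$.
- Inside $B$, we have $b_{i+1}\to b_i$, and $b_i\to b_j$ whenever $j\ge i+2$.

There are $4n$ players, and the in-degree of $v^*$ is $r+1$. By Lemma 5, it suffices to show that a cover exists if and only if $a$ can win $G$.

Suppose that $a$ can win $G$. Start with $b_0$ as a bracket of rank zero. Given a bracket of rank $i<r$ won by $b_i$, let $b_{i+1}$ win a bracket against $2^i-1$ unused players of $Z$ and then eliminate $b_i$. This produces a bracket of rank $r$ that contains $B$ and is won by $b_r$. It uses $n-r-1\le|Z|$ players of $Z$. Now let $a$ win $G$ and then eliminate $b_r$. The result is a cover.

Conversely, take a cover and consider the path from a root to $b_0$. The root lies in $A$, so the path has a last arc from $A$ to $B$, and this arc must be $a\to b_r$. After it the path stays in $B$, where each arc lowers the index by at most one. So at least $r$ arcs remain, and $\rho(b_r)\ge r$.

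Hence $a$ has children of ranks $0,\dots,r-1$, none of which is $b_r$. The only arc leaving $V(G)$ is $a\to b_r$, so the subtrees of these children lie in $G$. Together with $a$, they form a bracket on $2^r=n$ players. Thus $a$ can win $G$.

It remains to derive the three consequences.

**(a)** Composing this reduction with the supposed algorithm turns any instance with $n\ge2$ players into an equivalent one with fewer than $n$ players. Iterating solves TFP in polynomial time. This style of argument goes back to Chen, Flum and Müller [2].

**(b)** For the forward direction, use the reduction, in which $2^k=2n$. For the reverse direction, use Proposition 10, which leaves at most $2^{(1+o(1))k}$ players.

**(c)** The reductions of Tovey [10] and Aziz et al. [1] transform a 3-SAT formula with $m$ clauses, in polynomial time, into an equivalent TFP instance with $O(m)$ players; see also [7, proof of Theorem 2]. Our reduction then gives in-degree at most $\log m+O(1)$, still with $O(m)$ players. Both claims follow by substitution. ∎

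## 7. A single-exponential algorithm for few upsets

We prove Theorem 4. The endpoints of a feedback arc set include two vertices of every directed triangle, so $\tau\le2p$. Every cycle meets $A$ or $B$, so $p\le s$.

Start with $X=\emptyset$. While some directed triangle has at most one vertex in $X$, add its vertices to $X$. Each step adds at most three vertices, including a new vertex of a fixed optimal set. Finally add $v^*$. Then $x:=|X|\le3\tau+1$.

Put $Y=V(D)\setminus X$. No directed triangle has two vertices in $Y$. Hence, for all $z\in V(D)$ and $y,y'\in Y$,

$$z\to y\ \text{ and }\ y\to y'\quad\Longrightarrow\quad z\to y'. \tag{5}$$

In particular $Y$ is transitive. Identify it with $\{1,\dots,|Y|\}$ so that larger numbers beat smaller ones. By (5), each player of $X$ beats exactly an initial segment of $Y$. The ends of these segments cut $Y$ into at most $x+1$ intervals, as in the type partition of [9].

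Call these intervals, and the singletons of $X$, *classes*. There are $t\le2x+1$ classes. Between two distinct classes, all arcs have the same direction. A match is *mixed* if its players belong to different classes.

**Lemma 12.** If $v^*$ can win, it can win with at most $3x$ mixed matches in each round.

*Proof.* Let $\sigma_r$ be the sum of the players of $Y$ who survive round $r$. Choose a winning bracket that lexicographically minimizes $(\sigma_1,\dots,\sigma_{\log n})$. Call a player *protected* if it belongs to $X$ or eliminates a player of $X$ in some round of this bracket. At most $2x$ players are protected.

We claim that in each round $r$, the matches between two unprotected players span pairwise disjoint intervals of $Y$. Otherwise two such matches involve players $a>b>c>d$ and have winners $a$ and $b$.

Replace these matches by $a$ against $b$ and $c$ against $d$, keeping all matches of earlier rounds. In the seeding of the later rounds, leave $a$ in its place and put $c$ in the place of $b$.

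In the old bracket, after round $r$ the player $b$ beat some players $y_1,\dots,y_q$, where $q\ge0$, and then lost to a player $z$. Since $b$ is unprotected, all the $y_i$ lie in $Y$ and are smaller than $b$. In the new bracket, the opponent of $z$ is therefore $y'=\max\{c,y_1,\dots,y_q\}<b$. By (5), $z$ beats $y'$.

All other matches after round $r$ are unchanged, so $v^*$ still wins. But $\sigma_r$ has decreased and the earlier sums are unchanged. This contradiction proves the claim.

A mixed match between unprotected players spans one of the at most $x$ cuts in $Y$. By the claim, each round has at most $x$ such matches. It has at most $2x$ matches that involve a protected player. ∎

The *profile* of a set of players is the vector in $\mathbb Z_{\ge0}^t$ that counts its members in each class. Let $\pi_r$ be the profile of the survivors after round $r$ in the bracket of Lemma 12. The profile $\pi_0$ of all players is known.

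A match within a class contributes zero to $\pi_r-\pi_{r-1}/2$. A mixed match contributes $+1/2$ to one coordinate and $-1/2$ to another. Thus $\|\pi_r-\pi_{r-1}/2\|_1\le3x$, and by induction

$$\|\pi_r-\pi_0/2^r\|_1\le6x. \tag{6}$$

Let $\Pi_r$ be the set of nonnegative integer vectors within $\ell_1$-distance $6x$ of $\pi_0/2^r$. They all lie within distance $6x+t$ of the integer vector $\lfloor\pi_0/2^r\rfloor$. Hence

$$|\Pi_r|\le2^t\binom{6x+2t}{t}=2^{O(x)},$$

and $\Pi_r$ can be listed in time $2^{O(x)}n^{O(1)}$.

A set with profile $\pi$ can be paired so that the winners have profile $\pi'$ if and only if there are nonnegative integers $f_{ij}$ with

$$\sum_jf_{ij}=\pi'_i\quad\text{for all }i,\qquad\sum_if_{ij}=\pi_j-\pi'_j\quad\text{for all }j,$$

where $f_{ij}=0$ unless $i=j$ or class $i$ beats class $j$. Here $f_{ij}$ counts the matches with winner in class $i$ and loser in class $j$. This is an integral flow problem, solvable in polynomial time. Its answer depends only on the two profiles, not on the particular set.

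Build a layered digraph on $\Pi_0,\dots,\Pi_{\log n}$ whose arcs are the feasible transitions between consecutive layers. Accept if there is a path from $\pi_0$ in the first layer to the profile of $\{v^*\}$ in the last.

By (6), a yes-instance has such a path. Conversely, any such path can be realized round by round, and the winner is $v^*$ because $\{v^*\}$ is a class. The running time is $2^{O(x)}n^{O(1)}=2^{O(\tau)}n^{O(1)}$. This proves Theorem 4. ∎

## 8. Remaining questions

The upper and lower bounds on the number of players in a kernel differ by a factor $O(k)$. We do not know whether $O(2^k)$ players suffice.

Theorem 4 does not improve the bound of [13] for the feedback vertex set number. Nor does it improve the bound that [7] derives from it for instances with two acyclic neighborhoods. Property (5) can fail in both settings.
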